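\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{cmain}[main]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathscr{B}}
\newcommand{\ub}{\mathscr{U}}
\newcommand{\vb}{\mathscr{V}}
\newcommand{\ab}{\mathscr{A}}
\newcommand{\eb}{\mathscr{E}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\us}{\mathbf{U}}
\newcommand{\vs}{\mathbf{V}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\begin{document}

\title[Bifurcation sets via symmetric expansions]{Bifurcation sets of unique expansions\\ via symmetric $\beta$-expansions}
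\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a positive integer, and for $q\in(1,M+1]$ let $H(q)$ be the topological entropy of the set of unique $q$-expansions with digits $0,1,\ldots,M$. Allaart, Baker and Kong characterized the bifurcation set $\mathscr B$ of $H$ in terms of Hausdorff dimension. They also used transversality to find the dimension of $\mathscr U\setminus\mathscr B$, where $\mathscr U$ is the set of bases in which $1$ has a unique expansion. We give short elementary proofs of these theorems for every $M$. The proofs rest on one fact: $H(q)=\log\beta$ exactly when the quasi-greedy expansion of $1$ in base $q$ lies between the smallest and the largest symmetric expansion of $1$ in base $\beta$. We use no transversality, and we do not appeal to the earlier theorems on entropy plateaus or on the local dimension of $\mathscr B$.
\end{abstract}
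\maketitle

\section{Introduction}\label{s1}

Let $M\ge1$ be an integer and put $\Omega:=\set{0,1,\ldots,M}^\N$. Given a base $q\in(1,M+1]$, we call $x=(x_i)\in\Omega$ a \emph{$q$-expansion} of the number
\[
\pi_q(x):=\sum_{i=1}^\f\frac{x_i}{q^i}.
\]
The numbers with exactly one $q$-expansion form the \emph{univoque set} $\uu_q$, and their expansions form the set $\us_q\subset\Omega$. We write $\ub:=\set{q\in(1,M+1]:1\in\uu_q}$. Komornik and Loreti \cite{KL} found the smallest element $q_{KL}$ of $\ub$. Glendinning and Sidorov \cite{GS} for $M=1$, and Kong, Li and Dekking \cite{KLD} in general, showed that $\uu_q$ has positive dimension when $q>q_{KL}$.

All logarithms are to base $M+1$. Hausdorff dimension in $\Omega$ refers to the metric
\[
\rho(x,y):=(M+1)^{-\inf\set{i\ge1:\,x_i\ne y_i}}.
\]
For $X\subset\Omega$ let $B_n(X)$ be the set of words of length $n$ that occur in $X$. The \emph{topological entropy} of $X$ is $h(X):=\liminf_{n\to\f}\frac1n\log\#B_n(X)$.

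\subsection{Entropy bifurcation set $\bb$}
The entropy function $H(q):=h(\us_q)$ is a Devil's staircase \cite{KKL,AK1}. Its \emph{left} and \emph{right bifurcation sets} are
\begin{align*}
\bb^L&:=\set{q\in(1,M+1]:H(p)<H(q)\textrm{ for all }p\in(1,q)},\\
\bb^R&:=\set{q\in(1,M+1]:H(r)>H(q)\textrm{ for all }r\in(q,M+1]},
\end{align*}
and its \emph{bifurcation set} is $\bb:=\bb^L\cap\bb^R$. A maximal non-degenerate interval on which $H$ is constant and positive is an \emph{entropy plateau}.

The four results below are due to Allaart, Baker and Kong \cite{ABK}, and our purpose is to prove them more simply. Theorem \ref{main:1} combines their Theorems 1 and $1'$. Define
\[
q_\star:=\begin{cases}
\frac12\big(k+3+\sqrt{k^2+6k+1}\big)&\textrm{if }M=2k+1,\\[2pt]
\frac12\big(k+3+\sqrt{k^2+6k-3}\big)&\textrm{if }M=2k.
\end{cases}
\]
Put $\eb:=\set{q_\star}$ if $M$ is odd and $M\ge3$, and $\eb:=\emptyset$ otherwise.

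\begin{main}\label{main:1}
Let $q\in(1,M+1]$.
\begin{enumerate}[{\rm(a)}]
\item The relation $\lim_{p\nearrow q}\dim_H(\bb\cap(p,q))=\dim_H\uu_q>0$ holds precisely when $q\in\bb^L$.
\item Each of the following conditions implies the other two:
\begin{enumerate}[{\rm(i)}]
\item $q\in\bb^L\cup\eb$;
\item $\dim_H(\us_q\setminus\us_p)=\dim_H\us_q>0$ for all $p\in(1,q)$;
\item $\lim_{p\nearrow q}\dim_H(\ub\cap(p,q))=\dim_H\uu_q>0$.
\end{enumerate}
\end{enumerate}
\end{main}

In the right-sided version we leave out $q=M+1$, which has no base to its right.

\begin{main}\label{main:2}
For $q\in(1,M+1)$, each of the following conditions implies the other three:
\begin{enumerate}[{\rm(i)}]
\item $q\in\bb^R$;
\item $\dim_H(\us_r\setminus\us_q)=\dim_H\us_r>0$ for all $r\in(q,M+1]$;
\item $q=q_{KL}$ or $\lim_{r\searrow q}\dim_H(\bb\cap(q,r))=\dim_H\uu_q>0$;
\item $q=q_{KL}$ or $\lim_{r\searrow q}\dim_H(\ub\cap(q,r))=\dim_H\uu_q>0$.
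\end{enumerate}
\end{main}

\begin{cmain}\label{cor:3}
The bases $q$ with $\lim_{\de\to0}\dim_H(\ub\cap(q-\de,q+\de))=\dim_H\uu_q>0$ are exactly the points of $\overline{\bb}\setminus\set{q_{KL}}$.
\end{cmain}

\subsection{The difference set $\ub\setminus\bb$}
The set $\bb$ is a subset of $\ub$ of dimension one \cite{AlBK}. The last theorem measures the rest of $\ub$.

\begin{main}\label{main:4}
We have
\[
\dim_H(\ub\setminus\bb)=\begin{cases}
\log2/(3\log\lambda^*)\approx0.368699&\textrm{if }M=1,\\
\log2/(2\log\gamma^*)\approx0.339607&\textrm{if }M=2,\\
\log2/\log q_\star&\textrm{if }M\ge3.
\end{cases}
\]
Here $\lambda^*\approx1.87135$ is the only zero of $z^5-z^4-z^3-2z^2+z+1$ in $(1,2)$, and $\gamma^*\approx2.77462$ is the only zero of $z^4-2z^3-3z^2+2z+1$ in $(2,3)$.
\end{main}

\subsection{Earlier proofs and related work}
The proofs in \cite{ABK} start from two substantial results: the description of the entropy plateaus by Alcaraz Barrera, Baker and Kong \cite{AlBK}, and the formula of Kalle et al.~\cite{KKLL} for the local dimension of $\bb$. They continue with a lexicographic analysis of a sofic shift attached to each plateau and, for Theorem \ref{main:4}, with a transversality estimate for a family of polynomials. Allaart \cite{A} later shortened the proof of the plateau theorem. Allaart and Kong \cite{AK2} found the local dimension of $\ub$ at every point, quoting the results of \cite{ABK} on the way.

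We instead fix the value $\log\be$ of the entropy and expand $1$ in base $\be$, with digits and remainders that are symmetric about zero. A unique expansion gives a point of $\bb$. Otherwise the expansions branch in two every $m$ steps, and they describe an entropy plateau together with its internal structure. Lexicographic inequalities then follow by comparing remainders, and the local dimension of $\bb$ follows from one counting identity. Transversality is replaced by the one-line estimate of Lemma \ref{l24}(i). The only results on unique expansions that we quote are Lemmas \ref{l21} and \ref{l22}.

Several ingredients are borrowed. Symmetric $\be$-expansions were studied by Akiyama and Scheicher \cite{AS}. Computing entropy from a model of constant slope is classical \cite{MT}; for Lorenz maps and lexicographic shifts see \cite{GH,FP,BSV}, and for univoque sets with two digits see \cite{LSZ}. Lemma \ref{l32} is a variant of the bound $2^{1/m}$ for Perron roots of integer matrices (cf.~\cite{Pe}). Lemma \ref{l33} is an argument of Lasota--Yorke type \cite{LY}, and \eqref{eq:count} is a form of the kneading identity of Milnor and Thurston \cite{MT}. The H\"older estimate in Proposition \ref{p42} parallels a theorem of Tiozzo \cite{T} on unimodal maps. The coding $\Phi$ of a plateau is essentially that of \cite{AK2}. Finally, the estimates in Lemma \ref{l24} and the subdivision of a plateau by run lengths come from \cite{ABK}, and we prove them again here.

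Section \ref{s2} collects basic facts on unique expansions, and Section \ref{s3} determines the level sets of $H$. Theorems \ref{main:1} and \ref{main:2} and Corollary \ref{cor:3} are proved in Section \ref{s4}. Theorem \ref{main:4} is proved in Section \ref{s5}, which does not depend on Section \ref{s4}.

\section{Unique expansions}\label{s2}

We write $\si$ for the left shift on $\Omega$ and $\prec$, $\lle$ for the lexicographic order. The \emph{shifts} of $x$ are the sequences $\si^nx$, $n\ge0$. The \emph{reflection} $\overline{x}$ of a sequence or word is obtained by replacing each digit $d$ by $M-d$. For a word $\wa$ whose last digit is less than $M$, the word $\wa^+$ is obtained by raising that digit by one.

We use the following standard facts (cf.~\cite{F}). Hausdorff dimension is countably stable, a H\"older map with exponent $\xi$ multiplies it by at most $1/\xi$, and $\dim_HX\le h(X)$ for $X\subset\Omega$.

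Let $\al(q)=(\al_i(q))$ be the \emph{quasi-greedy} expansion of $1$, that is, its largest $q$-expansion with infinitely many non-zero digits. The first lemma goes back to Parry \cite{P}; see \cite{BK,VKL} for this form.

\begin{lemma}\label{l21}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The map $\al$ is an increasing bijection from $(1,M+1]$ to the set of $x\in\Omega$ that do not end in $0^\f$ and satisfy $\si^nx\lle x$ for all $n$. Moreover, $\pi_q(\si^n\al(q))\le1$ for all $n$.
\item A sequence $x$ lies in $\us_q$ if and only if $\si^nx\prec\al(q)$ whenever $x_n<M$, and $\si^nx\succ\overline{\al(q)}$ whenever $x_n>0$.
\item A base $q<M+1$ lies in $\ub$ if and only if $\overline{\al(q)}\prec\si^n\al(q)\prec\al(q)$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

In particular, $\us_q$ and $H(q)$ are non-decreasing in $q$. For the next lemma see \cite{KKL,AK1}. Its second part serves only to rewrite $H(q)/\log q$ in the form used in the theorems.

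\begin{lemma}\label{l22}
We have $H(q)>0$ if and only if $q>q_{KL}=\min\ub$. Moreover, $\dim_H\uu_q=H(q)/\log q$ for all $q\in(1,M+1]$.
\end{lemma}

Define
\[
\vs_q:=\set{x\in\Omega:\overline{\al(q)}\lle\si^nx\lle\al(q)\textrm{ for all }n\ge0},\qquad
\vb:=\set{q:\al(q)\in\vs_q}.
\]
The set $\vs_q$ is compact and invariant under shift and reflection. By Lemma \ref{l21}(iii) we have $\ub\subset\vb$, and $\al(q)$ is periodic for $q\in\vb\setminus\ub$. So $\vb\setminus\ub$ is countable, and $\ub$ and $\vb$ are interchangeable in statements about dimension. By Lemma \ref{l21}(i),
\begin{equation}\label{eq:adm}
x\in\al(\vb)\quad\Longleftrightarrow\quad y\lle x\textrm{ for every shift $y$ of $x$ or of $\overline{x}$}.
\end{equation}
(The condition on the right prevents $x$ from ending in $0^\f$.)

\begin{lemma}\label{l23}
If $x\in\us_q$ and $x_1\ldots x_n\notin\set{0^n,M^n}$, then $\si^nx\in\vs_q$. Hence $H(q)\le h(\vs_q)$ whenever $\vs_q\neq\emptyset$.
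\end{lemma}

\begin{proof}
Let $i\le n$ be the last index with $x_i<M$. Then $M^{n-i}\si^nx\prec\al(q)$, so $\si^nx\prec\si^{n-i}\al(q)\lle\al(q)$. By symmetry $\si^nx\succ\overline{\al(q)}$. The same holds for all larger $n$, so $\si^nx\in\vs_q$. Thus every word of $\us_q$ consists of a run of $0$'s or $M$'s, at most one further digit, and a word of $\vs_q$. This gives $\#B_n(\us_q)=O(n\,\#B_n(\vs_q))$.
\end{proof}

\begin{lemma}\label{l24}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $p<q$ and $\al(p)$, $\al(q)$ have the same first $n$ digits, then $p\ge q(1-q^{-n})$.
\item If $1<p<r\le M+1$ and $A\subset\vb\cap[p,r]$, then
\[
\frac{\dim_H\al(A)}{\log r}\le\dim_HA\le\frac{\dim_H\al(A)}{\log p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\pi_q(\si^n\al(q))\le1$, we have
\[
q\le\sum_{i=1}^n\al_i(q)q^{1-i}+q^{1-n}\le\sum_{i=1}^n\al_i(p)p^{1-i}+q^{1-n}\le p+q^{1-n}.
\]

(ii) By countable stability we may assume $r<M+1$. Choose $k$ such that $\al(r)$ does not begin with $M^k$. Then $0^k$ does not occur in $\vs_r$. Take $q<q'$ in $A$, and suppose that $\al(q)$ and $x:=\al(q')$ first differ at index $n$. By (i), $q'-q\le r^2p^{-n}$. On the other hand, $x_n>\al_n(q)$ gives $\sum_{i\le n}x_iq^{-i}\ge1$, and $x_{n+1}\ldots x_{n+k}\ne0^k$. Therefore
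\[
r^{-n-k}\le\pi_q(x)-1=\pi_q(x)-\pi_{q'}(x)\le\frac{M(q'-q)}{(p-1)^2}.
\]
So $\al^{-1}$ is H\"older on $\al(A)$ with exponent $\log p$, and $\al$ is H\"older on $A$ with exponent $1/\log r$.
\end{proof}

\section{Symmetric expansions and entropy plateaus}\label{s3}

For $\be>1$ and $x\in\Omega$ put
\[
f_\be(x):=\sum_{i=1}^\f\frac{2x_i-M}{\be^i},
\]
so that $f_\be(\overline x)=-f_\be(x)$. Now fix $\be\in(1,M+1)$ and define
\[
X_\be:=\set{x\in\Omega:|f_\be(\si^nx)|\le1\textrm{ for all }n\ge0},\qquad E_\be:=\set{x\in X_\be:f_\be(x)=1}.
\]
We call $x\in X_\be$ a \emph{symmetric expansion} of $f_\be(x)$, with \emph{remainders} $t_n:=f_\be(\si^nx)$. If two sequences $x,y\in\Omega$ first differ at index $n$, then
\begin{equation}\label{eq:diff}
f_\be(x)-f_\be(y)=\be^{-n}\big(2(x_n-y_n)+f_\be(\si^nx)-f_\be(\si^ny)\big).
\end{equation}
Hence \emph{$f_\be$ is non-decreasing on $X_\be$}.

The symmetric expansions of a number $t_0\in[-1,1]$ are obtained by choosing digits $x_n$ so that
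\begin{equation}\label{eq:rec}
t_n=\be t_{n-1}-(2x_n-M)
\end{equation}
stays in $[-1,1]$. The intervals $[2d-M-1,2d-M+1]$, $0\le d\le M$, tile $[-M-1,M+1]$, and $|\be t_{n-1}|<M+1$. So at each step there are two cases.
\begin{itemize}
\item Exactly one digit is possible, and it gives $|t_n|<1$.
\item The step \emph{branches}: exactly two digits $d$ and $d+1$ are possible, and they give $t_n=1$ and $t_n=-1$ respectively.
\end{itemize}

Start from $t_0=1$. If no step branches, then $E_\be$ is a single sequence, and we call $\be$ \emph{aperiodic}. Otherwise let $m$ be the first step that branches. We then say that $\be$ has \emph{period} $m$. The first $m$ digits form either a word $\wa=a_1\ldots a_m$, with $t_m=1$, or the word $\wa^+$, with $t_m=-1$. By \eqref{eq:rec},
\begin{equation}\label{eq:poly}
\be^m-\sum_{i=1}^m(2a_i-M)\be^{m-i}-1=0\qquad\textrm{and}\qquad 2a_1-M\ge\be-1>0.
\end{equation}
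In particular, all but countably many $\be$ are aperiodic.

Suppose $\be$ has period $m$. After step $m$ the process starts again from $1$ or, in reflected form, from $-1$. So it branches exactly at the steps $m,2m,3m,\ldots$. Write $b_j=0$ if the smaller digit is chosen at step $jm$, and $b_j=1$ otherwise. Assigning to $b=(b_j)$ the resulting expansion defines an increasing bijection $\Phi:\set{0,1}^\N\to E_\be$, with
\begin{equation}\label{eq:Phi}
\Phi(0^\f)=\wa^\f,\qquad\Phi(1^\f)=\wa^+(\overline{\wa})^\f,\qquad\rho(\Phi(b),\Phi(c))=\rho(b,c)^m.
\end{equation}
Put $b_0:=0$ and $b^{(j)}:=(|b_{j+i}-b_j|)_{i\ge1}$. Then $\si^{jm}\Phi(b)$ is $\Phi(b^{(j)})$ if $b_j=0$, and its reflection if $b_j=1$. Therefore
\begin{equation}\label{eq:shifts}
\textrm{the shifts of $\Phi(b)$ and $\overline{\Phi(b)}$ that lie in $E_\be$ are the sequences $\Phi(b^{(j)})$, $j\ge0$.}
\end{equation}
All other shifts have $f_\be<1$, so they are smaller than $\Phi(b)$. By \eqref{eq:adm} we obtain
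\begin{equation}\label{eq:badm}
\Phi(b)\in\al(\vb)\quad\Longleftrightarrow\quad b^{(j)}\lle b\textrm{ for all }j\ge1.
\end{equation}

\begin{lemma}\label{l31}
For every $\be\in(1,M+1)$ there are bases $p_L=p_L(\be)$ and $p_R=p_R(\be)$ in $\vb$ with $\al(p_L)=\min E_\be$ and $\al(p_R)=\max E_\be$. Moreover, $\vs_{p_R}=X_\be$.
\end{lemma}

\begin{proof}
The sequence $v:=\max E_\be$ is the largest element of $X_\be$, and $X_\be$ is invariant under shift and reflection. So $p_R$ exists by \eqref{eq:adm}, and $X_\be\subset\vs_{p_R}$. If $\be$ is aperiodic, take $p_L=p_R$. Otherwise apply \eqref{eq:badm} to $b=0^\f$.

Let $s$ be the maximum of $f_\be$ on $\vs_{p_R}$, attained at $x$. Either $x=v$ and $s=1$, or $x\prec v$ and \eqref{eq:diff} gives $s-1\le\be^{-n}(-2+s+1)$ for some $n\ge1$. In both cases $s\le1$. By the invariance of $\vs_{p_R}$ it follows that $\vs_{p_R}\subset X_\be$.
\end{proof}

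The next lemma accounts for the exceptional base in Theorem \ref{main:1}.

\begin{lemma}\label{l32}
If $\be$ has period $m$, then $\be^m\ge2$. Equality holds if and only if $M=2k+1\ge3$ and $\be=2$, and in that case $p_R(\be)=q_\star$.
\end{lemma}

\begin{proof}
Let $t_0=1,t_1,\ldots,t_m=1$ be the first remainders of $\wa^\f$. The symmetric set $S:=\set{\pm t_1,\ldots,\pm t_m}$ cuts $[-1,1]$ into at most $2m-1$ intervals, so the set $L$ of their lengths has at most $m$ elements. By \eqref{eq:rec} we have $\be S\subset S+M+2\Z$, and the distances between consecutive points of the latter set also lie in $L$. So for each $\ell\in L$ the number $\be\ell$ is a sum of elements of $L$. Take $\ell=\min L$. Then $\ell,\be\ell,\ldots,\be^m\ell$ are $m+1$ distinct such sums, so one of them has at least two terms. Hence $\be^m\ell\ge2\ell$.

If $\be^m=2$, then the polynomial in \eqref{eq:poly} equals the irreducible polynomial $z^m-2$. Since $2a_1-M\ne0$, this forces $m=1$, $\be=2$ and $M=2a_1-1$. Also $M\ge3$, because $\be<M+1$. Conversely, if $M=2k+1\ge3$, then $\be=2$ has period $1$ with $\wa=k+1$. So $\al(p_R)=(k+2)k^\f$, which gives $p_R=q_\star$.
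\end{proof}

For $w\in B_n(X_\be)$ let $I_w$ be the set of numbers with a symmetric expansion that begins with $w$. It is defined by the conditions $|t_0|,\ldots,|t_n|\le1$ in \eqref{eq:rec}, so it is a closed interval of length $|I_w|\le2\be^{-n}$. For fixed $n$ these intervals do not overlap, since $f_\be$ is monotone. Their total length is therefore $2$.

\begin{lemma}\label{l33}
We have $h(X_\be)\le\log\be$. If $\be$ is aperiodic, then there is a constant $C_\be$ such that $\#B_n(X_\be)\le C_\be\be^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Write $N_n:=\#B_n(X_\be)$ and fix $k$. Let $D$ be the largest number of intervals $I_u$, $u\in B_k(X_\be)$, that share a point. By compactness there is a $\de>0$ such that an interval of length $\de$ meets at most $D$ of them. If $w\in B_n(X_\be)$ and $wu\in B_{n+k}(X_\be)$, then $I_u$ meets the image of $I_w$ under the map $t_0\mapsto t_n$. This image is an interval of length $\be^n|I_w|$. Hence
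\[
N_{n+k}\le\sum_{w\in B_n(X_\be)}D\Big(1+\frac{\be^n|I_w|}{\de}\Big)=DN_n+\frac{2D}{\de}\be^n.
\]
After a branching step the remainder is $\pm1$. So if $\be$ is aperiodic, an expansion branches at most once, and $D\le2$. Choosing $k$ with $\be^k>2$ gives $N_n=O(\be^n)$. If $\be$ has period $m$, then branching steps are $m$ apart, and $D\le2^{1+k/m}\le2\be^k$ by Lemma \ref{l32}. This gives $h(X_\be)\le\frac1k\log(2\be^k)$, and we let $k\to\f$.
\end{proof}

\begin{proposition}\label{p34}
For $\be\in(1,M+1)$ we have $H^{-1}(\log\be)=[p_L(\be),p_R(\be)]$. Furthermore, $H^{-1}(1)=\set{M+1}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{l23}, \ref{l31} and \ref{l33}, $H(p_R)\le h(X_\be)\le\log\be$. Next, for all but countably many $t_0\in[-1,1]$ no remainder equals $\pm1$. All shifts of the expansion of such a number lie strictly between $\overline{\al(p_L)}$ and $\al(p_L)$, so this expansion belongs to $\us_{p_L}$. Since $|I_w|\le2\be^{-n}$ for words $w$ of length $n$, we get $\#B_n(\us_{p_L})\ge\be^n$. Thus $H=\log\be$ on $[p_L,p_R]$.

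Conversely, let $H(q)=\log\be$. By the first part, the sequence $v_\mu:=\max E_\mu$ is smaller than $\al(q)$ for $\mu<\be$ and larger than $\al(q)$ for $\mu>\be$. The function $(\mu,x)\mapsto f_\mu(x)$ is continuous, so every limit point of $v_\mu$ as $\mu\to\be$ lies in $E_\be$. Hence $\min E_\be\lle\al(q)\lle\max E_\be$, that is, $q\in[p_L,p_R]$.

Finally, $H(M+1)=1$ by monotonicity. If $H(q)=1$, the same limit argument gives $\al(q)\lge x$ for some $x$ with $f_{M+1}(x)=1$. Then $x=M^\f$ and $q=M+1$.
\end{proof}

So $H$ is monotone with range $[0,1]$, and hence continuous. The entropy plateaus are the intervals $[p_L(\be),p_R(\be)]$ for which $\be$ has a period $m$; we also call $m$ the period of the plateau. The set $\bb$ consists of $M+1$ and the bases $p_R(\be)$ with $\be$ aperiodic. In particular, $\bb\subset\vb$.

We finish by looking inside a plateau of period $m$. For $k\ge1$ let $Y_k$ be the set of infinite concatenations of words $0^i1^j$ with $1\le i,j\le k$. It is self-similar with disjoint pieces, so Moran's formula (cf.~\cite{F}) gives $\dim_HY_k=\log\varphi_k$, where $\varphi_k\in[1,2)$ solves $\sum_{i=1}^k\varphi_k^{-i}=1$. This equation gives
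\begin{equation}\label{eq:phi}
\varphi_k=2-\varphi_k^{-k}<2-2^{-k},\qquad\textrm{and}\qquad\varphi_k\nearrow2\quad\textrm{as }k\to\f.
\end{equation}
Let $Z_k$ be the set of all $\Phi(b)$ such that $b=0^\f$ or some shift of $b$ lies in $Y_k$. By \eqref{eq:Phi},
\begin{equation}\label{eq:dimZ}
\dim_HZ_k=\frac{\log\varphi_k}{m}<\frac{\log2}{m}=\dim_HE_\be.
\end{equation}
Since $\Phi(1^{k+1}0^\f)\to\al(p_R)$, every base $r<p_R$ satisfies
\begin{equation}\label{eq:k}
\al(r)\prec\Phi(1^{k+1}0^\f)
\end{equation}
for all large $k$.

\begin{lemma}\label{l35}
Let $[p_L,p_R]=H^{-1}(\log\be)$ be an entropy plateau of period $m$.
\begin{enumerate}[{\rm(i)}]
\item If $r\le p_R$, $y\in\vs_r$ and $y\lge\al(p_L)$, then $y\in E_\be$. If \eqref{eq:k} also holds, then $y\in Z_k$.
\item If $p_L\le p<p_R$, then $\dim_H\al(\ub\cap(p,p_R))\ge(\log2)/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{l31} we have $y\in X_\be$, and monotonicity gives $f_\be(y)=1$. So $y=\Phi(b)$ for some $b$, and \eqref{eq:shifts} gives $\Phi(b^{(j)})\lle\al(r)$ for all $j\ge0$. If \eqref{eq:k} holds, then no $b^{(j)}$ begins with $1^{k+1}$. This means that $0b$ contains neither $01^{k+1}$ nor $10^{k+1}$, so $y\in Z_k$.

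(ii) Let $b=1^{k+1}c$ with $c\in Y_k$. No $b^{(j)}$ with $j\ge1$ begins with $1^{k+1}$, so by \eqref{eq:badm} we have $\Phi(b)=\al(q)$ for some $q\in\vb$. For large $k$ all these bases $q$ lie in $(p,p_R)$. The sequences $\Phi(b)$ form a set of dimension $(\log\varphi_k)/m$. Now let $k\to\f$.
\end{proof}

\section{Characterizations of $\bb^L$ and $\bb^R$}\label{s4}

We first show that $\be$ is well determined by the sequence $v_\be=\max E_\be$.

\begin{lemma}\label{l41}
If $\be$ is aperiodic and $\mu>\be$, then
\[
\mu-\be\le C_\be(\mu-1)\big(1-f_\mu(v_\be)\big).
\]
\end{lemma}

\begin{proof}
Write $v=(v_i):=v_\be$, $B_n:=B_n(X_\be)$ and $N_n:=\#B_n$, with $N_0=1$. By Lemma \ref{l31}, if $y\in X_\be$ and $d$ is a digit with $\overline v\lle dy\lle v$, then $dy\in X_\be$. So $B_n$ consists of the words in $\set{0,\ldots,M}\times B_{n-1}$ from $\overline{v_1\ldots v_n}$ to $v_1\ldots v_n$ inclusive. By symmetry, equally many words are left out at the two ends.

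For $x\in X_\be$ let $R_n(x)$ be the number of words in $B_n$ smaller than $x_1\ldots x_n$, minus the number of larger ones. We have just seen that $R_n(x)$ may equally be computed in $\set{0,\ldots,M}\times B_{n-1}$. Therefore
\[
R_n(x)=(2x_1-M)N_{n-1}+R_{n-1}(\si x),\qquad R_0(x)=0.
\]
Since $R_n(v)=N_n-1$, iteration gives
\begin{equation}\label{eq:count}
N_n=1+\sum_{i=1}^n(2v_i-M)N_{n-i}\qquad\textrm{for all }n\ge0.
\end{equation}
By Lemma \ref{l33}, $\Sigma:=\sum_{n\ge0}N_n\mu^{-n}\le C_\be\mu/(\mu-\be)$. Multiplying \eqref{eq:count} by $\mu^{-n}$ and summing gives $(1-f_\mu(v))\Sigma=\mu/(\mu-1)$. The lemma follows.
\end{proof}

For $1<p<r\le M+1$ and $\ab\in\set{\bb,\ub}$ put
\[
d_\ab(p,r):=\dim_H\al(\ab\cap(p,r)),\qquad d(p,r):=\dim_H(\us_r\setminus\us_p).
\]
If $q\in\vb\cap(p,r)$, then $0\al(q)\in\us_r\setminus\us_p$ by Lemma \ref{l21}. Hence
\begin{equation}\label{eq:chain}
d_\bb(p,r)\le d_\ub(p,r)\le d(p,r)\le\dim_H\us_r\le H(r).
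\end{equation}
The characterizations come down to deciding when equality holds here.

\begin{proposition}\label{p42}
Let $1<p<r\le M+1$.
\begin{enumerate}[{\rm(i)}]
\item If $H(p)<H(r)$, then all five numbers in \eqref{eq:chain} are equal.
\item If $H(p)=H(r)>0$ and $r\notin\eb$, then $d(p,r)<H(r)$.
\item If $H(p)=H(r)>0$ and $r\in\eb$, then $d_\bb(p,r)=0$ and $d_\ub(p,r)=d(p,r)=H(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $\be_0$ with $H(p)<\log\be_0<H(r)$. Let $G$ be the set of aperiodic $\be$ with $\log\be_0<\log\be<H(r)$ and $C_\be\le C$. If the constant $C$ is large enough, then $G$ has positive outer Lebesgue measure, so $\dim_HG=1$. By Proposition \ref{p34}, the sequences $v_\be$ with $\be\in G$ are distinct elements of $\al(\bb\cap(p,r))$.

Let $\be<\mu$ be in $G$, and suppose that $v_\be$ and $v_\mu$ first differ at index $n$. Then
\[
1-f_\mu(v_\be)=f_\mu(v_\mu)-f_\mu(v_\be)\le\frac{2M\mu^{1-n}}{\mu-1},
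\]
and Lemma \ref{l41} gives $\mu-\be\le2MC\be_0^{1-n}$. So the map $v_\be\mapsto\be$ onto $G$ is H\"older with exponent $\log\be_0$. It follows that $d_\bb(p,r)\ge\log\be_0$. Now let $\log\be_0\nearrow H(r)$.

(ii) and (iii). Here $p$ and $r$ lie in one plateau $[p_L,p_R]=H^{-1}(\log\be)$, of period $m$ say, and $\bb\cap(p,r)=\emptyset$. Let $x\in\us_r\setminus\us_p$. By Lemma \ref{l21}(ii), after reflecting $x$ if necessary, there is an $n$ such that $x_n<M$ and $y:=\si^nx$ satisfies $\al(p)\lle y\prec\al(r)$. Then $y_1\ge a_1>M/2$. So $y\succ\overline{\al(r)}$, and $\si y\in\vs_r$ by Lemma \ref{l23}. Hence $y\in\vs_r$. By Lemma \ref{l35}(i) we have $y\in E_\be$, and if $r<p_R$, then $y\in Z_k$ for some $k$ depending only on $r$. There are countably many possible prefixes $x_1\ldots x_n$, so \eqref{eq:dimZ} and Lemma \ref{l32} give
\[
d(p,r)\le\frac{\log2}{m}\le\log\be=H(r).
\]
The first inequality is strict unless $r=p_R$, and the second is strict unless $\be^m=2$. By Lemma \ref{l32}, these two conditions hold together exactly when $r\in\eb$. This proves (ii). If $r\in\eb$, then Lemma \ref{l35}(ii) gives $d_\ub(p,r)\ge(\log2)/m=H(r)$, and (iii) follows from \eqref{eq:chain}.
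\end{proof}

Part (i) with $p=q_{KL}$ gives $\dim_H\us_r=H(r)$ for $r>q_{KL}$. For $r\le q_{KL}$ both sides vanish. Next, by Lemma \ref{l24}(ii), for $\ab\in\set{\bb,\ub}$ we have
\begin{equation}\label{eq:limits}
\lim_{p\nearrow q}\dim_H(\ab\cap(p,q))=\lim_{p\nearrow q}\frac{d_\ab(p,q)}{\log q},\qquad
\lim_{r\searrow q}\dim_H(\ab\cap(q,r))=\lim_{r\searrow q}\frac{d_\ab(q,r)}{\log q}.
\end{equation}
These limits exist, since $d_\ab$ does not increase when the interval shrinks. By \eqref{eq:chain} and the continuity of $H$, they are at most $H(q)/\log q=\dim_H\uu_q$. We use these facts, and \eqref{eq:chain}, without further comment.

\begin{proof}[Proof of Theorem \ref{main:1}]
If $q\le q_{KL}$, then $H(q)=0$ and all the conditions in (a) and (b) fail. If $q\in\bb^L$, they all hold by Proposition \ref{p42}(i). In the remaining case, $H(p)=H(q)>0$ for all $p<q$ close to $q$. If $q\notin\eb$, then all the conditions fail by Proposition \ref{p42}(ii). If $q\in\eb$, then both conditions in (a) fail by Proposition \ref{p42}(iii). The three conditions in (b) hold, because Proposition \ref{p42}(i) and (iii) give $d_\ub(p,q)=d(p,q)=H(q)$ for every $p<q$.
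\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2}]
Let $q\in\bb^R$. By Proposition \ref{p42}(i), $d_\bb(q,r)=d_\ub(q,r)=d(q,r)=H(r)>0$ for all $r>q$. This gives (ii). It also gives (iii) and (iv), since $H(r)\to H(q)$ as $r\searrow q$, and $H(q)>0$ unless $q=q_{KL}$.

Now let $q\notin\bb^R$. Then $q\ne q_{KL}$, and $H(r)=H(q)$ for some $r>q$. Either this common value is zero, or Proposition \ref{p42}(ii) gives $d(q,r')<H(r')=H(q)$ for all $r'\in(q,r)\setminus\eb$. In both cases (ii), (iii) and (iv) fail.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
The two-sided limit is the larger of the one-sided limits in \eqref{eq:limits}; for $q=M+1$ it is the left limit. By Theorems \ref{main:1} and \ref{main:2}, it is positive and equal to $\dim_H\uu_q$ exactly when $q\in\bb^L\cup\eb\cup(\bb^R\setminus\set{q_{KL}})$. Here $q_{KL}\notin\bb^L$, and $\eb\subset\bb^R$ by Lemma \ref{l32} and Proposition \ref{p34}. It remains to note that $\bb^L\cup\bb^R=\overline\bb$. Indeed, $\bb$ accumulates at every point of $\bb^L\cup\bb^R$ by Proposition \ref{p42}(i), and $H$ is constant near every other point.
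\end{proof}

\section{Hausdorff dimension of $\ub\setminus\bb$}\label{s5}

We need some rough bounds for a plateau $[p_L,p_R]$ of period $m$. Recall that $\al(p_R)=\wa^+(\overline\wa)^\f$, where $a_1\ge(M+1)/2$ by \eqref{eq:poly} and $a_m<M$. Every base $q$ is larger than $\al_1(q)$. So $p_R>a_1$, and $p_R>a_1+1$ if $m=1$. Hence
\begin{equation}\label{eq:M2}
p_R>2\quad\textrm{and}\quad p_R^m>3\qquad\textrm{if }M\ge2.
\end{equation}
If $M=1$, then the remainders $t_0=1$ and $t_1=\be-1$ are positive, so $\wa$ begins with $11$. Thus $m\ge3$ and $1>p_R^{-1}+p_R^{-2}$, that is, $p_R>g:=(1+\sqrt5)/2$. Hence
\begin{equation}\label{eq:M1}
p_R^2>2\quad\textrm{and}\quad p_R^m>4\qquad\textrm{if }M=1.
\end{equation}

The following result is \cite[Theorem 4.1]{ABK}, whose upper bound was proved there by transversality.

\begin{theorem}\label{t51}
Every entropy plateau $[p_L,p_R]$ of period $m$ satisfies
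\[
\dim_H(\ub\cap[p_L,p_R])=\frac{\log2}{m\log p_R}.
\]
\end{theorem}

\begin{proof}
The lower bound follows from Lemmas \ref{l35}(ii) and \ref{l24}(ii).

For the upper bound define $s$ by $p_R^s=2$. Let $A_k$ be the set of $r\in\ub\cap[p_L,p_R)$ for which $k$ is the least positive integer satisfying \eqref{eq:k}. It suffices to show that $\dim_HA_k\le s/m$ for each $k$. By Lemma \ref{l35}(i) we have $\al(A_k)\subset Z_k$. Since $Z_1$ is countable, we may assume $k\ge2$.

If $r\in A_k$, then $\Phi(1^k0^\f)\lle\al(r)\prec\Phi(1^\f)$. So $\al(r)$ and $\al(p_R)$ have the same first $mk$ digits, and Lemma \ref{l24}(i) gives $r\ge p_R(1-p_R^{-mk})$. By \eqref{eq:M2} and \eqref{eq:M1} we have $s<1$ if $M\ge2$ and $s<2$ if $M=1$, and
\[
\frac{r^s}{2}\ge(1-p_R^{-mk})^s\ge\min\set{1-3^{-k},\,(1-4^{-k})^2}\ge1-2^{-k-1}.
\]
By \eqref{eq:phi} this gives $r^s>\varphi_k$. Thus $A_k\subset[\varphi_k^{1/s},p_R]$, and Lemma \ref{l24}(ii) and \eqref{eq:dimZ} yield
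\[
\dim_HA_k\le\frac{\dim_HZ_k}{\log\varphi_k^{1/s}}=\frac sm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:4}]
The set $\ub\setminus\bb$ consists of $q_{KL}$ and the points of $\ub$ in the countably many plateaus. By Theorem \ref{t51},
\[
\dim_H(\ub\setminus\bb)=\sup\frac{\log2}{\log p_R^m},
\]
where the supremum is over all plateaus. So we have to minimize $p_R^m$.

Let $M=1$, so that $m\ge3$. The third step branches exactly when $t_2=\be^2-\be-1=0$. So there is one plateau of period $3$, with $\be=g$, $\wa=110$ and $\al(p_R)=111(001)^\f$. For $z>1$ the equation $\pi_z(111(001)^\f)=1$ is equivalent to $z^5-z^4-z^3-2z^2+z+1=0$, so $p_R=\lambda^*$. Every other plateau has $p_R^m>g^4>6.8>(\lambda^*)^3$.

Let $M=2$. Then $a_1=2$, so $m\ge2$ and $t_1=\be-2$. The second step branches exactly when $\be(\be-2)=\pm1$, which for $\be>1$ means $\be=1+\sqrt2$. So there is one plateau of period $2$, with $\wa=21$ and $\al(p_R)=22(01)^\f$. For $z>1$ the equation $\pi_z(22(01)^\f)=1$ is equivalent to $z^4-2z^3-3z^2+2z+1=0$, so $p_R=\gamma^*$. Every other plateau has $p_R^m>2^3>(\gamma^*)^2$.

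Finally, let $M\ge3$ and $k:=\lfloor M/2\rfloor$. The numbers of period $1$ are $\be=2a_1-M+1$ with $k+1\le a_1\le M-1$. Among these, $p_R$ is least for $a_1=k+1$. Then $\al(p_R)=(k+2)(M-k-1)^\f$, so $p_R$ is the larger root of $z^2-(k+3)z+2k+3-M=0$, which is $q_\star$. Every plateau with $m\ge2$ has
\[
p_R^m>\Big(\frac{M+1}{2}\Big)^2\ge M+1>q_\star.
\]

The minimum of $p_R^m$ is therefore $(\lambda^*)^3$, $(\gamma^*)^2$ and $q_\star$ in the three cases.
\end{proof}

\end{document}
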